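\documentclass[11pt]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[margin=1.35in]{geometry}
\usepackage[colorlinks, linkcolor=blue, citecolor=red]{hyperref}

\theoremstyle{plain}
\newtheorem{theorema}{Theorem}
\renewcommand{\thetheorema}{\Alph{theorema}}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}
\newtheorem{assumption}[equation]{Assumption}
\numberwithin{equation}{section}

\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\chark}{char}
\def\D{\mathcal{D}}
\def\GG{\mathbb{G}}
\def\CC{\mathbb{C}}
\def\PP{\mathbb{P}}

\begin{document}

\title[Direct sums and Euler's formula]{Direct sums, associated forms, and Euler's formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

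\begin{abstract}
Fedorchuk proved that a smooth form is a direct sum exactly when its associated form is a product of forms in disjoint variables, and exactly when its gradient point, or its associated form, is fixed by a non-trivial one-parameter subgroup. We give a short proof of the complete theorem, over the same fields. Its only substantial step is one application of Euler's formula, combined with the absence of linear syzygies among the partials of a smooth form.
\end{abstract}

\maketitle

\section{Introduction}

Call a form $f$ in $n$ variables a \emph{direct sum} if some choice of linear coordinates separates it into two nonzero pieces:
\begin{equation}\label{E:ds}
f=f_1(x_1,\dots,x_a)+f_2(x_{a+1},\dots,x_n).
\end{equation}
How can such coordinates be found? For smooth $f$, Fedorchuk \cite{Fed} answered this question in terms of the \emph{associated form} $A(f)$, the Macaulay inverse system of the Milnor algebra of $f$.

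\begin{theorema}[{Fedorchuk; see Theorem \ref{T:main}}]\label{T:A}
Over a field whose characteristic is zero or large enough, a smooth form $f$ of degree at least $3$ is a direct sum if and only if $A(f)$ is a product of two forms in disjoint sets of variables.
\end{theorema}

The complete statement \cite[Theorem 4.1]{Fed} lists six equivalent conditions and identifies the coordinates in which $f$ splits. We prove all of it from a single computation, Proposition \ref{P:key}: if a vector field $\sum c_ix_i\,\partial/\partial x_i$ preserves the span $\nabla f$ of the partials of $f$, then variables with different $c_i$ never occur in the same monomial of $f$. We quote only the textbook facts that are needed to define $A(f)$. The second criterion of \cite{Fed}, on the fibers of $f\mapsto\nabla f$, is a separate theorem that we neither use nor reprove.

The original proof treats the hard implications one at a time. A factorization of $A(f)$ is first shown to be balanced, using a result on initial monomials from \cite{FI-stab} or the semistability of associated forms. Two complete intersection ideals are then compared in the socle degree. The conditions on one-parameter subgroups are handled by an immersion theorem of Alper and Isaev \cite{AI}, and by adapting the Hilbert--Mumford analysis of \cite{Fed-ss} to general fields. None of these steps appears below.

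Other criteria for direct sums use the apolar ideal of $f$ \cite{Kleppe, BBKT} or Harrison's center of $f$ \cite{Harrison, HLYZ}. The work closest to ours concerns groups that preserve $\nabla f$. Kempf \cite{Kempf} treated connected semisimple groups, and Hu \cite{Hu} has recently studied arbitrary groups over $\CC$ through their action on the center. Also over $\CC$, Fedorchuk and Isaev \cite[Corollary 4.3]{FI-mor} describe the stabilizer of $\nabla f$ in terms of the stabilizer of $f$. Together with the finiteness of the latter, this gives another route to the criterion by one-parameter subgroups. The arguments of \cite{FI-mor, Hu} first determine all forms with the same gradient point as $f$, by Jordan normal form or by the structure theory of the center. We do not need this, and we split $f$ in the given coordinates, over the given field.

Both ingredients of our computation are old. The absence of linear syzygies is the classical reason that a smooth hypersurface of degree at least $3$ has no infinitesimal linear automorphisms (cf.\ \cite{MM}). The idea of writing the partials of an auxiliary form $g$ as a constant matrix times those of $f$, and then comparing mixed partials, is used by Benson \cite[\S4]{Benson} and again in \cite[\S3]{Fed}. Our contribution is to take for $g$ the derivative of $f$ along the vector field. The first ingredient then tells us the matrix in the second.

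\subsection{Notation and conventions}
We follow the notation of \cite{Fed}. Let $V$ be an $n$-dimensional vector space over a field $k$, and put $S=\Sym V$ and $\D=\Sym V^\vee$. Dual bases of $V$ and $V^\vee$ are always written $x_1,\dots,x_n$ and $z_1,\dots,z_n$, and $\partial_i=\partial/\partial x_i$. The ring $S$ acts on $\D$ by
\[
g\circ F=g(\partial/\partial z_1,\dots,\partial/\partial z_n)F,
\]
and $F^\perp=\{g\in S\mid g\circ F=0\}$. For $f\in S_{d+1}$, the \emph{gradient point} $\nabla f\subset S_d$ is the span of $\partial_1f,\dots,\partial_nf$, and $J_f$ is the ideal they generate.

\begin{assumption}\label{A:char}
Throughout, $n\geq2$, $d\geq 2$, and either $\chark(k)=0$ or $\chark(k)>\max\{n(d-1),d+1\}$.
\end{assumption}

This covers the setting of \cite[Theorem 4.1]{Fed}, where $\chark(k)\nmid(n(d-1))!$ and $n(d-1)\geq d+1$. A form $f\in S_{d+1}$ is \emph{smooth} if it defines a smooth hypersurface in $\PP^{n-1}$. By Euler's formula, this means that its partials have no common zero in $\bar k^n\setminus\{0\}$.

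\subsection{Direct sums and products}
Below, $1\leq a\leq n-1$. A subspace $U\subset S_d$ is a \emph{balanced direct sum} if, in some basis, $U=U_1\oplus U_2$ with $U_1\subset k[x_1,\dots,x_a]_d$ of dimension $a$ and $U_2\subset k[x_{a+1},\dots,x_n]_d$ of dimension $n-a$. A nonzero form $F\in\D$ is a \emph{direct product} if, in some basis,
\[
F=G_1(z_1,\dots,z_a)\,G_2(z_{a+1},\dots,z_n).
\]
The product is \emph{balanced} if $(n-a)\deg G_1=a\deg G_2$.

\subsection{Weights}\label{S:weights}
A one-parameter subgroup $\GG_m\to\SL(V)$ defined over $k$ acts diagonally on some basis $x_1,\dots,x_n$, with integer weights $w_1,\dots,w_n$ of sum zero. It is non-trivial when the $w_i$ are not all equal. It acts on $z_i$ with weight $-w_i$, so weights add under the pairing $\circ$. The group scheme $\GG_m$ preserves a subspace of $S_d$ or of $\D_e$ exactly when that subspace is \emph{graded}, that is, spanned by weight vectors. We say that $\nabla f$, or a form $F\in\D$, \emph{admits a non-trivial $\GG_m$-action defined over $k$} if some non-trivial one-parameter subgroup as above preserves $\nabla f$, or the line spanned by $F$.

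\subsection{Associated forms}\label{S:assoc}
Let $1\leq m\leq n$, and let $g_1,\dots,g_m\in k[x_1,\dots,x_m]_d$ have no common zero in $\bar k^m\setminus\{0\}$. We use two standard facts; see \cite[Chapter 21]{Eis} and \cite[Lemma 2.12]{IK}.
\begin{enumerate}
\item[(a)] The forms $g_1,\dots,g_m$ are a regular sequence, and the quotient by them is a Gorenstein Artin algebra with socle in degree $m(d-1)$.
\item[(b)] (Macaulay) The elements of $k[z_1,\dots,z_m]_{m(d-1)}$ annihilated by all the $g_i$ form a line. Every nonzero $F$ on this line has annihilator $(g_1,\dots,g_m)$ in $k[x_1,\dots,x_m]$.
\end{enumerate}
For the partials of a smooth $f\in S_{d+1}$, the form $F$ in (b) is the \emph{associated form} $A(f)\in\D_{n(d-1)}$. It is defined up to a scalar and satisfies $A(f)^\perp=J_f$. In particular,
\begin{equation}\label{E:kernel}
\nabla f=\{g\in S_d\mid g\circ A(f)=0\}.
\end{equation}

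\section{First properties of gradient points}

We start with two well-known observations.

\begin{lemma}\label{L:syz}
If $f\in S_{d+1}$ is smooth, then the $n^2$ forms $x_j\,\partial_if$ are linearly independent. In particular, so are the $n$ forms $\partial_if$.
\end{lemma}

\begin{proof}
Suppose that $\ell_1\partial_1f+\dots+\ell_m\partial_mf=0$, where the $\ell_i$ are linear forms and $\ell_m\neq0$. Since the partials are a regular sequence, $\ell_m\in(\partial_1f,\dots,\partial_{m-1}f)$. But $d\geq2$, so this ideal contains no nonzero linear form.
\end{proof}

\begin{lemma}[{cf.\ \cite[Lemma 2.11]{FI-stab}}]\label{L:easy}
If $f\in S_{d+1}$ is smooth and $\nabla f$ is a balanced direct sum, then $A(f)$ is a balanced direct product.
\end{lemma}

\begin{proof}
Write $\nabla f=U_1\oplus U_2$ as in the definition. A common zero $p\neq0$ of $U_1$ in $\bar k^a$ would give a common zero $(p,0)$ of $\nabla f$. So by \S\ref{S:assoc}(b), $U_1$ annihilates a nonzero $G_1\in k[z_1,\dots,z_a]_{a(d-1)}$. Likewise, $U_2$ annihilates a nonzero $G_2\in k[z_{a+1},\dots,z_n]_{(n-a)(d-1)}$. The balanced product $G_1G_2$ has degree $n(d-1)$ and is annihilated by $\nabla f$, so it equals $A(f)$ up to a scalar.
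\end{proof}

\section{Direct sum decomposability of smooth forms}

\begin{theorem}[{\cite[Theorem 4.1]{Fed}}]\label{T:main}
Under Assumption \ref{A:char}, the following conditions on a smooth form $f\in S_{d+1}$ are equivalent:
\begin{enumerate}
\item $f$ is a direct sum.
\item $\nabla f$ is a balanced direct sum.
\item $A(f)$ is a balanced direct product.
\item $A(f)$ is a direct product.
\item $\nabla f$ admits a non-trivial $\GG_m$-action defined over $k$.
\item $A(f)$ admits a non-trivial $\GG_m$-action defined over $k$.
\end{enumerate}
Moreover, if $A(f)=G_1(z_1,\dots,z_a)G_2(z_{a+1},\dots,z_n)$ in some basis of $V^\vee$, then \eqref{E:ds} holds in the dual basis of $V$, with the same $a$.
\end{theorem}

\begin{proof}
We go around the cycle $(1)\Rightarrow(2)\Rightarrow(3)\Rightarrow(4)\Rightarrow(6)\Rightarrow(5)\Rightarrow(1)$.

The implication $(1)\Rightarrow(2)$ holds because the partials of $f$ are linearly independent, $(2)\Rightarrow(3)$ is Lemma \ref{L:easy}, and $(3)\Rightarrow(4)$ is trivial.

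$(4)\Rightarrow(6)$. A product $G_1(z_1,\dots,z_a)G_2(z_{a+1},\dots,z_n)$ is a weight vector for
\begin{equation}\label{E:weights}
w_1=\dots=w_a=n-a,\qquad w_{a+1}=\dots=w_n=-a.
\end{equation}

$(6)\Rightarrow(5)$. If $A(f)$ is a weight vector, then the map $g\mapsto g\circ A(f)$ shifts all weights by the same integer. Its kernel in $S_d$ is therefore graded, and by \eqref{E:kernel} this kernel is $\nabla f$.

$(5)\Rightarrow(1)$. Let $\nabla f$ be graded for integer weights $w_1,\dots,w_n$ that are not all equal. Subtract $w_n$ from every weight, and divide the results by their greatest common divisor. This only relabels the weight spaces of $S_d$, so $\nabla f$ is still graded. Let $c_i\in k$ be the image of the new $i$th weight. Then $c_n=0$, and some $c_i$ is nonzero because the new weights are coprime. Order the variables so that $c_i\neq0$ precisely for $i\leq a$; thus $1\leq a\leq n-1$.

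The derivation $\sum_i c_ix_i\partial_i$ multiplies each weight vector by its new weight, so it preserves $\nabla f$. By Proposition \ref{P:key} below, $\partial_i\partial_jf=0$ whenever $i\leq a<j$. As $\chark(k)\nmid(d+1)!$, no monomial of $f$ involves both such an $x_i$ and such an $x_j$. Hence $f$ has the shape \eqref{E:ds}. Both summands are nonzero, since no partial of $f$ vanishes.

For the last assertion, follow $(4)\Rightarrow(6)\Rightarrow(5)\Rightarrow(1)$ starting from the given factorization. The basis is never changed, and the weights \eqref{E:weights} give $c_1=\dots=c_a=1$ and $c_{a+1}=\dots=c_n=0$.
\end{proof}

\begin{prop}\label{P:key}
Let $f\in S_{d+1}$ be smooth, and let $\delta=\sum_i c_ix_i\partial_i$ with $c_i\in k$. If $\delta(\nabla f)\subset\nabla f$, then $\partial_i\partial_jf=0$ whenever $c_i\neq c_j$.
\end{prop}

\begin{proof}
Put $g=\delta f/(d+1)$. By the product rule,
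\[
(d+1)\,\partial_jg=c_j\,\partial_jf+\delta(\partial_jf)\in\nabla f,
\]
so $\partial_jg=\sum_i m_{ij}\,\partial_if$ for some $m_{ij}\in k$. Euler's formula for $g$ now reads
\[
\sum_i c_i\,x_i\,\partial_if=(d+1)g=\sum_j x_j\,\partial_jg=\sum_{i,j}m_{ij}\,x_j\,\partial_if.
\]
By Lemma \ref{L:syz} we may compare coefficients, which gives $\partial_jg=c_j\,\partial_jf$ for all $j$. Therefore
\[
c_j\,\partial_i\partial_jf=\partial_i\partial_jg=\partial_j\partial_ig=c_i\,\partial_i\partial_jf.\qedhere
\]
\end{proof}

This completes the proof of Theorem \ref{T:main}, and so of Theorem \ref{T:A}. Since a balanced product has weight zero for \eqref{E:weights}, the theorem also holds if (6) is read as fixing the form $A(f)$ itself rather than the line it spans.

\section{Complements}

Nothing in this section is used above.

\begin{example}
Smoothness cannot be dropped from Proposition \ref{P:key}. For $f=x_1x_2x_3$, every diagonal $\delta$ preserves $\nabla f$, yet no mixed second partial vanishes. The proof fails at the comparison of coefficients, because $x_1\partial_1f=x_2\partial_2f$.
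\end{example}

\begin{remark}
The same computation links Theorem \ref{T:main} to Harrison's center. This is the algebra of matrices $X$ for which $HX$ is symmetric, where $H$ is the Hessian matrix of $f$. Let $f$ be smooth and let $\delta=\sum_{i,j}X_{ij}x_j\partial_i$. If $\delta$ preserves $\nabla f$, then the proof of Proposition \ref{P:key} gives $m_{ij}=X_{ij}$. So $HX$ is the Hessian matrix of $g$, and is symmetric. Conversely, if $HX$ is symmetric, then Euler's formula gives
\[
\delta(\partial_lf)=\sum_j x_j(HX)_{lj}=\sum_j x_j(HX)_{jl}=d\sum_iX_{il}\,\partial_if\in\nabla f.
\]
Thus the center of a smooth form consists of the linear vector fields that preserve its gradient point.
\end{remark}

\begin{remark}
The main step in \cite{Fed} is Proposition 4.2 there, which concerns any $U\subset S_d$ spanned by a regular sequence of length $n$. Its hard direction says that if a form $F$ with $F^\perp=(U)$ is a balanced direct product $G_1G_2$, then $U$ is a balanced direct sum in the dual basis. This too has a short proof, which does not assume that the product is balanced. It rests on the familiar fact that a product in disjoint variables corresponds to a tensor product of apolar algebras.

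Write $S'=k[x_1,\dots,x_a]$ and $S''=k[x_{a+1},\dots,x_n]$. The map $g\mapsto g\circ F$ sends the summands of $S_d=\bigoplus_{i}S'_i\otimes S''_{d-i}$ to distinct bidegrees of $\D$. On the $i$th summand it is the tensor product of the maps $g'\mapsto g'\circ G_1$ and $g''\mapsto g''\circ G_2$. For $0<i<d$ both maps are injective, because $F^\perp$ has no nonzero element of degree less than $d$. Hence the kernel $U$ is $U_1\oplus U_2$, with $U_1\subset S'_d$ and $U_2\subset S''_d$. Neither $U_1$ nor $U_2$ has a non-trivial common zero in its own variables. So $\dim U_1\geq a$ and $\dim U_2\geq n-a$, and both are equalities since $\dim U=n$.
\end{remark}

\end{document}
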